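\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{vide}[prop]{}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remarks}
\newcommand{\D}{\mathcal D}
\renewcommand{\O}{\mathcal O}
\renewcommand{\H}{\mathcal H}
\newcommand{\C}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\Lot}{\otimes^{\mathbb L}}
\newcommand{\RG}{\mathbb R\Gamma}
\newcommand{\Dc}{D^{\mathrm b}_{\mathrm{coh}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\cc}{cc}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title{A curve criterion for the stability of relative holonomicity}
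\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a smooth projective complex variety, $S$ a smooth affine variety and $M\in\Dc(\D_X\otimes\O(S))$. We prove that, over the local rings of $S$, all inverse images and localizations of $M$ are relatively holonomic if and only if its inverse images on curves are coherent. No regularity is assumed. We then determine the largest formalism of six operations for such families that contains the constant ones.
\end{abstract}

\tableofcontents

\section*{Introduction}

Holonomic $\D$-modules are preserved by Grothendieck's six operations, and one would like the same for holonomic modules that depend on parameters. Monteiro Fernandes and Sabbah \cite{MS13} call a coherent family of $\D_X$-modules over $S$ \emph{relatively holonomic} if its characteristic variety lies in $\Lambda\times S$ for a conic Lagrangian $\Lambda\subset T^*X$. The algebraic version of this notion is a basic tool in the study of Bernstein--Sato ideals (see \cite{Ma}, \cite{BVWZ}, \cite{Wu}). It is preserved by duality and by projective direct images. It is not preserved by inverse images (see \cite{MS19}): the fibre at $x=0$ of the module defined by $x^2\partial_x+s$ is not finitely generated near $s=0$.

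Stability under inverse images is known for the families underlying mixed twistor $\D$-modules \cite{MS19}. Fiorot, Monteiro Fernandes and Sabbah proved it for \emph{regular} analytic families, first when $\dim S=1$ \cite{FMS1} and then in general \cite{FMS2}. This leaves the problem of deciding which irregular families are stable. We solve it here for algebraic families, in all dimensions of $X$ and $S$. Coherence has to be understood over the local rings of $S$, since even $\C[s][x^{\pm1}]x^s$ is not finitely generated over $\D[s]$.

Following Caro's definition for arithmetic $\D$-modules \cite{Ca04}, we call a family \emph{overcoherent} if it stays relatively holonomic under smooth inverse images and localizations. Our main result is that, for $X$ projective, a coherent family is overcoherent at every point of $S$ if and only if its inverse image on every curve is coherent at every point of $S$ (see \ref{main}). For a locally free family of connections, this means that the irregularity along each curve does not depend on the parameter (see \ref{conncurve}). Overcoherence is preserved by inverse images, direct images and duality (see \ref{stab} and \ref{dual}), but not by tensor products. The families whose exterior product with $e^t$ is overcoherent are preserved by all six operations. They form the largest such class that contains the constant families, and they have monic Bernstein--Sato polynomials (see \ref{six} and \ref{bfun}).

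\medskip
The first part contains the formal properties of overcoherence. We also show there that a family with finite fibres is generically a family of connections.

In the second part, we first prove that the direct image of a family of connections is relatively holonomic exactly when its characteristic cycle does not jump, in the spirit of the theorem of Deligne and Laumon \cite{La}. The proof compares Hilbert polynomials over the valuation rings of the parameter space. By the resolution of turning points of Kedlaya and Mochizuki, such jumps are seen on curves. The passage from connections to complexes, through finite fibres and induction on the support, is the one Caro uses in \cite{Ca09} to characterize arithmetic overcoherence by inverse images.

\begin{center}\bf Notations\end{center}

The letters $X,Y,U,C$ denote smooth quasi-projective complex varieties. For a $\C$-algebra $B$ we put $\D_{X,B}=\D_X\otimes_\C B$. Modules are left modules, quasi-coherent over $\O_X$. We use the functors $f^!$, $f_+$, $\RG_Z$ with their usual base change formulas \cite{HTT}, and $\DD$ is the $\D_{X,B}$-linear dual.

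A \emph{parameter ring} $R$ is the localization of the ring of a smooth affine variety at a countable multiplicative set. Every maximal ideal of a $\C$-algebra of countable dimension has residue field $\C$, and this applies to $R$. For a closed point $s$ of $\Spec R$, we write $M_s$ for the localization of $M$. The letter $A$ denotes a local ring of the form $R_s$.

If $N$ is torsion-free over a domain $B$ with fraction field $K$, and $B\subset O\subset K$, we write $N_O$ for $O\cdot N\subset N_K$. We use the same notation over a birational model of $\Spec B$. The residue field of a valuation ring $V$ is denoted by $\kappa$.

\section{Overcoherence of families}

\subsection{Reminders and notations}

Let $B$ be a noetherian $\C$-algebra.

\begin{vide}\label{rh}
A $\D_{X,B}$-module $M$ is \emph{relatively holonomic} if it is coherent and $\Ch(M)\subset\Lambda\times\Spec B$ for some closed conic Lagrangian $\Lambda\subset T^*X$. A bounded complex is so if its cohomology modules are.

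The usual estimates for good filtrations show that this property is preserved by subquotients, extensions, base change, non-characteristic inverse images, projective direct images, and both directions of Kashiwara's equivalence (cf. \cite{MS19}, \cite{BVWZ}). It is also preserved by $\nu_*$ for a projective morphism $\nu$ of parameter schemes, because $\gr\nu_*F_\bullet\subset\nu_*\gr F_\bullet$.

Every coherent module has a finite filtration whose quotients are torsion-free over domains $B/\p$. Indeed, take $\p$ maximal among the annihilators of nonzero submodules, divide by the submodule killed by $\p$, and repeat.
\end{vide}

\begin{vide}\label{spec}
Let $V$ be a discrete valuation ring with uniformizer $\pi$ and fraction field $K$, and let $M$ be relatively holonomic and torsion-free over $V$. Then $M_K$ and $M/\pi M$ have the same characteristic cycle. Indeed, both multiplicities along a component of $\Lambda$ equal the Euler characteristic of $\pi$ acting on $\gr M$ at the generic point of that component in the special fibre.

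This gives a Nakayama lemma: \emph{if $(B,\m)$ is local and $M\ne0$ is relatively holonomic, then $M/\m M\neq0$.} By \ref{rh} we may suppose $M$ torsion-free over a domain that is not a field. It then suffices to consider $M_V$, for a discrete valuation ring $V$ dominating this domain.
\end{vide}

\begin{vide}\label{pure}
Suppose $B$ smooth over $\C$ and $X$ affine. The least $i$ with $\Ext^i(M,\D_{X,B})\ne0$ is the codimension of $\Ch(M)$. If this codimension is the same for all nonzero submodules of $M$, then $\Ch(M)$ is equidimensional (Gabber--Kashiwara). For both facts see \cite[Appendix IV]{Bj}.
\end{vide}

\begin{vide}\label{conn}
A \emph{connection on $U$ over $B$} is a $\D_{U,B}$-module $E$ that is coherent over $\O_U\otimes B$. Suppose $U$ connected. The annihilator and the Fitting ideals of $E$ are stable under the vector fields of $U$, so they come from ideals of $B$. The completion of $E$ along a point $x\in U(\C)$ is a trivial connection. Hence $E\mapsto E(x)$ is exact and faithful, with no higher Tor. So for any $f:U'\to U$, the functor $f^*$ is exact on connections and equals $f^!$ up to a shift.

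Suppose $B$ is a domain, a localization of an algebra of finite type, and $E$ is torsion-free. Blowing up a Fitting ideal and resolving singularities, we get a regular $S'$, projective and birational over $\Spec B$, such that $E_{S'}$ is locally free. We call $S'$ a \emph{flattening} of $E$.
\end{vide}

\subsection{Definitions and first properties}

\begin{defi}
A complex $M\in\Dc(\D_{X,A})$ is \emph{overcoherent} if $(f^*M)(*T)$ is relatively holonomic for every smooth morphism $f:Y\to X$ and every divisor $T$ of $Y$.
\end{defi}

The next proposition is proved as in \cite[3.1]{Ca04}.

\begin{prop}\label{stab}
Overcoherent modules form a Serre subcategory, and a complex is overcoherent if and only if its cohomology modules are. Overcoherence is preserved by $\RG_Z$, by $f^!$ for every $f$, and by $f_+$ for $f$ projective.
\end{prop}

\begin{proof}
The first assertions hold because the functors in the definition are exact. By \v Cech complexes, $M$ is overcoherent if and only if $\RG_Zf^!M$ is relatively holonomic for all smooth $f$ and all closed $Z$. This condition is preserved by local cohomology and by smooth inverse images. By base change and \ref{rh}, it is preserved by projective direct images.

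It remains to treat the inverse image by a closed immersion $X'\to X$. A smooth $Y'\to X'$ is locally the base change of a smooth $f:Y\to X$. We then apply Kashiwara's equivalence to $\RG_Zf^!M$ for $Z\subset Y'$.
\end{proof}

Call a connection $E$ on $U$ over $A$ \emph{stable} if $j_*f^*E$ is relatively holonomic whenever $f:U'\to U$ is a morphism and $j:U'\to X'$ is the complement of a divisor in a projective variety.

\begin{lemm}\label{stable}
Let $i:U\to X$ be an immersion, with $U$ affine and $X$ projective. A connection $E$ on $U$ over $A$ is stable if and only if $i_+E$ is overcoherent.
\end{lemm}

\begin{proof}
Suppose $i_+E$ overcoherent. After blowing up $X'$ outside $U'$, which is harmless by \ref{rh}, $f$ extends to $\bar f:X'\to X$. Up to a shift, $j_*f^*E$ is a localization of $\bar f^!i_+E$.

Conversely, let $f:Y\to X$ be smooth. Then $(f^*i_+E)(*T)$ is the direct image of the pullback of $E$ to $U'=f^{-1}(U)\setminus T$. Choose $X'\supset U'$ mapping to a compactification of $Y$, and apply \ref{rh}.
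\end{proof}

\begin{lemm}\label{fibre}
Let $\mathcal S$ be a Serre subcategory of coherent $\D_{X,A}$-modules. For a prime $\p$, let $\mathcal S_\p$ be the class of generic fibres of $\D_{X,A/\p}$-modules lying in $\mathcal S$. Then $\mathcal S_\p$ is a Serre subcategory. A complex $M\in\Dc(\D_{X,A})$ has cohomology in $\mathcal S$ if and only if $M\Lot k(\p)$ has cohomology in $\mathcal S_\p$ for every $\p$.
\end{lemm}

\begin{proof}
Two coherent torsion-free modules with the same generic fibre embed in each other. So such a module lies in $\mathcal S$ if and only if its generic fibre lies in $\mathcal S_\p$. This gives the first assertion. The condition on $M$ is necessary because $A/\p$ has a finite free resolution.

Conversely, we show by noetherian induction on $\p$ that the cohomology modules of $M\Lot A/\p$ lie in $\mathcal S$. Their torsion-free quotients do by hypothesis. Their torsion submodules are killed by some $h\notin\p$. They are therefore quotients of cohomology modules of $M\Lot A/(\p,h)$, to which the induction applies.
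\end{proof}

\begin{lemm}\label{spread}
An overcoherent complex over $A$ is the localization of a coherent complex over a parameter ring that is overcoherent at every closed point.
\end{lemm}

\begin{proof}
Write $A=\O_{S,s}$. Choose a countable algebraically closed field $k\subset\C$ over which $X$, $S$, $s$ and the complex $M$ are defined, and put $R=\O_{S_k,s}\otimes_k\C$. If $f$ and $T$ are defined over $k$, faithfully flat descent along $\O_{S_k,s}\to A$ shows that $(f^*M)(*T)$ is relatively holonomic over $R$, with $\Lambda$ defined over $k$.

An arbitrary pair $(f,T)$ is the fibre, at a complex point of $P$ that is generic over $k$, of a pair $(\mathcal Y\to X\times P,\mathcal T)$ defined over $k$. This fibre is non-characteristic for every conic Lagrangian of $T^*\mathcal Y$ defined over $k$. We conclude by \ref{rh}.
\end{proof}

\subsection{Case of complexes with finite fibres}

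\begin{prop}\label{generic}
Let $M\in\Dc(\D_{Y,R})$. Suppose that $i_y^!M_s$ has finitely generated cohomology over $R_s$ for all closed points $y$ and $s$. Then the cohomology modules of $M$ are connections on a dense open subset of $Y$.
\end{prop}

\begin{proof}
Choose good filtrations on the modules $N=\H^iM$. By generic flatness we may shrink $Y$ so that every $\gr N$ is flat over $\O_Y$. Then the $N(y)$ are the cohomology modules of $i_y^!M$, and $\gr(N(y))=(\gr N)(y)$.

If $\Ch(N)$ is not contained in the zero section, it contains a complex point $(y,\xi,s)$ with $\xi\neq0$. Then $\gr(N(y)_s)$ is nonzero in infinitely many degrees, so $N(y)_s$ is not finitely generated. This is a contradiction.
\end{proof}

\section{On the equivalence between overcoherence and coherence on curves}

\subsection{Case of connections}

In this subsection $X$ is projective and connected of dimension $n$, and $j:U\to X$ is the complement of a divisor. If $E$ is a connection on $U$ over a field, $\cc(E)$ denotes the characteristic cycle of the holonomic module $j_*E$. When $n=1$, the multiplicity of $T_x^*X$ at a boundary point is $\operatorname{rk}E+\irr_xE$. By the \emph{irregularities of $E$ along curves} we mean the numbers $\irr_x(\gamma^*E)$, for all morphisms $\gamma$ from a curve to $U$ and all points $x$ at infinity of that curve.

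The following lemma belongs to the circle of ideas of \cite{Ka} and \cite{Xi}.

\begin{lemm}\label{cc}
Two complex connections on $U$ with the same rank and the same irregularities along curves have the same cycle $\cc$.
\end{lemm}

\begin{proof}
By Kashiwara's local index theorem, $\cc(E)$ is determined by the function $x\mapsto\chi(\mathrm{DR}(j_*E)_x)$, and $\mathrm{DR}$ commutes with proper direct images. We may therefore modify $X$ outside $U$. By \cite{Ke} and \cite{Mo}, we may suppose that the boundary has normal crossings and that both connections have a good formal structure. Thus, at a point $x$ lying on $r\geq1$ branches, and after ramification, each exponential factor $\varphi$ is $0$ or $uz_1^{-m_1}\cdots z_r^{-m_r}$ with $u$ a unit.

The stalk at $x$ is the cohomology, on the torus $(S^1)^r$ above $x$ in the real blow-up, of the sheaf of horizontal sections with moderate growth. Locally, this sheaf is a sum of constant sheaves on the open sets where the $e^\varphi$ are moderate \cite[Chapters 8 and 12]{Sa}. Such a set has compactly supported Euler characteristic $0$ if $r\ge2$ or $\varphi=0$, and $-m_1$ otherwise.

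So, up to a global sign, our function is the rank on $U$ and is $0$ where $r\geq2$. Where $r=1$, it is minus the irregularity along a transversal curve.
\end{proof}

In particular $\cc(E^\vee)=\cc(E)$. By the Lefschetz principle this holds over any field of characteristic zero.

\begin{lemm}\label{val}
Let $V\supset\C$ be a valuation ring of any rank, with fraction field $K$, and let $E$ be a locally free connection on $U$ over $V$. Suppose that $\cc(E_K)$ and $\cc(E\otimes\kappa)$ come from the same cycle on $T^*X$. Let $L\subset j_*E$ be an $\O_X\otimes V$-submodule of finite type that generates both $j_*E_K$ and $j_*(E\otimes\kappa)$ as $\D$-modules. Filter $M=\D_{X,V}L$ by $F_k=\D_X^{\le k}L$. Then
\[
M\otimes\kappa\xrightarrow{\ \sim\ }j_*(E\otimes\kappa),\qquad \dim\operatorname{Supp}(\gr M\otimes\kappa)\le n .
\]
\end{lemm}

\begin{proof}
Fix an ample $\O_X(1)$. Let $G_\bullet$ be a good filtration on a coherent $\D$-module over a field. For large $k$, $\chi(G_k(m))$ is the Hilbert polynomial of the sheaf defined by $(\gr G)[h]$ on the projective completion of $T^*X$. For a holonomic module it has degree at most $n$ in $(k,m)$, and its part of degree $n$ depends only on the characteristic cycle.

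Each $F_k$ is flat over $V$ and of finite type, hence finitely presented \cite[I, 3.4.6]{RG}. So $F_k\otimes K$ and $F_k\otimes\kappa$ have the same Hilbert polynomial. Let $\bar F_k$ and $N_k$ be the image and the kernel of $F_k\otimes\kappa\to j_*(E\otimes\kappa)$. By the hypothesis on cycles,
\[
\chi(N_k(m))=\chi((F_k\otimes K)(m))-\chi(\bar F_k(m))
\]
has degree at most $n-1$.

Now $N=\bigoplus N_k$ is coherent over the Rees ring $\bigoplus\D^{\le k}_{X,\kappa}h^k$. Let $N'$ be its $h$-power torsion. Then $N/N'$ is the Rees module of a good filtration on
\[
N_\infty=\ker\bigl(M\otimes\kappa\to j_*(E\otimes\kappa)\bigr).
\]
Put $m=ak$ with $a$ large. The Hilbert polynomials of $N'$ and $N/N'$ are then zero or have positive leading coefficient, so each has degree at most $n-1$.

For $N/N'$ this says $\dim\Ch(N_\infty)<n$, so $N_\infty=0$ by Bernstein's inequality. This proves the first assertion. For $N'=N$ it says that the support of $N/hN$ in $T^*X_\kappa$ has dimension at most $n$. The second assertion follows from the exact sequence $0\to N/hN\to\gr M\otimes\kappa\to\gr\bar F\to0$.
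\end{proof}

\begin{prop}\label{local}
Let $B=A/\p$ be a domain with fraction field $K$, and let $E$ be a torsion-free connection on $U$ over $B$. Then $j_*E$ is relatively holonomic if and only if the following holds.

$(H)$ There is a cycle $c$ on $T^*X$ with $\cc(E_K)=c_K$ and $\cc(E_V\otimes\kappa)=c_\kappa$ for every discrete valuation ring $V$ of $K$ dominating $B$.
\end{prop}

\begin{proof}
We may suppose that $B$ is not a field. Since $j_*E_V$ is a quotient of $j_*E\otimes_BV$, the condition is necessary by \ref{spec}.

Conversely, assume $(H)$ and fix a flattening $S'$ of $E$. The connection $E_V\otimes\kappa$ is a base change of the fibre of $E_{S'}$ at the centre of $V$. Each point of the closed fibre of $S'$ is the centre of a discrete valuation. So the equality in $(H)$ holds for \emph{all} valuation rings of $K$ dominating $B$.

Choose a coherent $\O_X\otimes B$-submodule $L\subset j_*E$ that generates $j_*E_K$ and $j_*(E/\m E)$. Since $E_V\otimes\kappa$ is a quotient of $(E/\m E)\otimes\kappa$, this one $L$ satisfies the hypothesis of \ref{val} for every $V$ dominating $B$. Let $L'\supset L$ be any other coherent submodule, and let $M\subset M'$ be the $\D$-modules they generate.

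\smallskip
$1^\circ)$ \emph{Each $V$ dominating $B$ dominates a local ring $O$ of a regular projective model over $S'$ such that $M'_O$ is relatively holonomic and $M_O=M'_O$.}

The ring $V$ is the filtered union of such local rings $O$. The module $\gr M'_V\otimes\kappa$ is the colimit of the noetherian modules $\gr M'_O\otimes_O\kappa$ along surjective maps, so it equals one of them. The same holds for $(M'_V/M_V)\otimes\kappa$. By \ref{val} we can therefore choose $O$ so that the closed fibre of $\Ch(M'_O)$ has dimension at most $n$, and $(M'_O/M_O)\otimes\kappa=0$.

The set $\Ch(M'_O)$ is conic and $X$ is projective. Hence all its fibres have dimension at most $n$, over a neighbourhood of the centre in a model of finite type over $\C$. So each component has codimension at least $n$, with equality only if it dominates the base. On the other hand, every nonzero submodule has a nonzero generic fibre, so its characteristic variety has codimension exactly $n$. By \ref{pure}, every component of $\Ch(M'_O)$ dominates the base, and is therefore contained in $|c|\times\Spec O$. Finally $M_O=M'_O$ by the Nakayama lemma of \ref{spec}.

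\smallskip
$2^\circ)$ \emph{The module $M'_{S'}$ is relatively holonomic, and $M'_{S'}/M_{S'}$ is supported in codimension at least $2$ in $S'$.}

The conclusions of $1^\circ)$ hold on a neighbourhood of the centre and persist on higher models. The Riemann--Zariski space is quasi-compact, so $M'_{S''}$ is relatively holonomic for some projective model $\mu:S''\to S'$. The first assertion follows from $M'_{S'}\subset\mu_*M'_{S''}$.

Let $z\in S'$ have codimension one. Its closure meets the closed fibre, so $\O_{S',z}$ contains a valuation ring dominating $B$. By $1^\circ)$, the quotient vanishes at $z$.

\smallskip
$3^\circ)$ We conclude by Gabber's argument on maximal extensions (cf. \cite[Appendix IV]{Bj}). Work on a finite cover of $X\times S'$ by products of affine open sets, and write $N^*=\Ext^n(N,\D)$. By $2^\circ)$, the characteristic variety of $M'_{S'}/M_{S'}$ has codimension at least $n+2$. So $(M'_{S'})^*=(M_{S'})^*$ by \ref{pure}. The biduality map
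\[
M'_{S'}\longrightarrow(M'_{S'})^{**}=(M_{S'})^{**}
\]
is bijective over $K$, hence injective. Thus all the $M'_{S'}$ embed compatibly in one noetherian module. Their union $j_*E_{S'}$ is therefore one of them, and is relatively holonomic. Its direct image over $\Spec B$ contains $j_*E$.
\end{proof}

\begin{prop}\label{conncurve}
For a connection $E$ on $U$ over a parameter ring $R$, the following are equivalent.
\begin{enumerate}
\item For every closed point $s$, $E_s$ is stable.
\item For every closed point $s$ and every morphism $\gamma$ from a curve to $U$, the direct image of $\gamma^*E_s$ on the completed curve is coherent.
\end{enumerate}
If $R$ is a domain and $E$ is locally free, they are also equivalent to:
\begin{enumerate}
\item[3.] The irregularities of $E/\m_sE$ along curves do not depend on $s$.
\end{enumerate}
\end{prop}

\begin{proof}
Clearly $(1)\Rightarrow(2)$. Conditions (1) and (2) are preserved by subquotients, extensions and inverse images. By \ref{rh}, we may thus suppose $E$ torsion-free over a domain $R/\p$. Let $S'$ be a flattening; in the locally free case take $S'=\Spec R$.

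Assume (2). On a curve, a coherent direct image of a connection is relatively holonomic: its characteristic variety lies in the zero section and the fibres over the boundary. Apply \ref{spec} to a discrete valuation ring centred at a closed point $s'\in S'$. We find that the fibre of $E_{S'}$ at $s'$ has the same irregularities along complex curves as the generic fibre. This is (3) for $E_{S'}$.

Now assume (3) for $E_{S'}$. By \ref{cc}, all closed fibres have the same cycle $c$. Let $z$ be any point of $S'$. Generators of $j_*(E_{S'}\otimes k(z))$ specialize to generators at all closed points of $\overline{\{z\}}$ outside countably many proper closed subsets. By generic flatness, the cycle at $z$ specializes to the cycle at a very general such point. So the cycle at $z$ is $c$ too.

Hence $(H)$ holds at every $s$, and $j_*E_s$ is relatively holonomic by \ref{local}. The same argument applies to every inverse image of $E$, which gives (1).
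\end{proof}

\subsection{General case}

\begin{theo}\label{main}
Let $X$ be projective, $R$ a parameter ring and $M\in\Dc(\D_{X,R})$. The following assertions are equivalent.
\begin{enumerate}
\item For every closed point $s$, the complex $M_s$ is overcoherent.
\item For every closed point $s$ and every $f:Y\to X$, the complex $f^!M_s$ is coherent.
\item For every closed point $s$ and every morphism $\gamma:C\to X$ from a projective curve, the complex $\gamma^!M_s$ is coherent.
\end{enumerate}
\end{theo}

\begin{proof}
By \ref{stab}, only $(3)\Rightarrow(1)$ needs a proof. Taking $\gamma$ constant, we see that all fibres $i_x^!M_s$ have finitely generated cohomology. By the localization triangle, $(\gamma^!M_s)(*T)$ is then coherent for every finite $T\subset C$.

Fix a closed point $s_0$. We argue by noetherian induction on a closed subset $Z\subset X$ that contains the support of $M$, allowing $R$ to vary. By Kashiwara's equivalence and \ref{generic}, $Z$ has a nonempty smooth connected affine open subset $i:U\to X$ such that the $E^a=\H^a i^!M$ are connections.

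Let $\gamma:C\to X$ send $C\setminus T$ into $U$. Up to a shift, the cohomology modules of $(\gamma^!M)(*T)$ are the direct images of the $\gamma^*E^a$. So each $E^a$ satisfies \ref{conncurve}.2. By \ref{conncurve} and \ref{stable}, $i_+i^!M_s$ is overcoherent for every $s$.

Let $M'$ be the cone of $M\to i_+i^!M$. It is supported in $Z\setminus U$, it satisfies (3), and $M'_{s_0}$ is coherent. Its cohomology modules are countably generated. So $M'$ becomes coherent once we invert countably many elements of $R$ that do not vanish at $s_0$. The new ring is again a parameter ring. By induction $M'_{s_0}$ is overcoherent, and hence so is $M_{s_0}$.
\end{proof}

\begin{theo}\label{dual}
If $X$ is projective and $M\in\Dc(\D_{X,A})$ is overcoherent, then so is $\DD M$.
\end{theo}

\begin{proof}
Apply \ref{fibre} to the category $\mathcal S$ of overcoherent modules. Duality commutes with $\Lot k(\p)$. So it suffices to show that the dual of a simple object $N_K$ of $\mathcal S_\p$ lies in $\mathcal S_\p$. Here $N$ is overcoherent and torsion-free over $B=A/\p$, and $K=k(\p)$.

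Since $N$ is relatively holonomic, its support comes from a subvariety of $X$. This subvariety has a dense smooth affine open subset $i:U\to X$ such that $E=i^!N$ is a connection. Then $N_K$ is the minimal extension of $E_K$. So $\DD N_K$ is a submodule of the generic fibre of $i_+E^\vee$, where $E^\vee=\mathcal Hom(E,\O_U\otimes B)$.

By \ref{stab} and \ref{stable}, $E$ is stable, and it remains to see that $E^\vee$ is stable. The formation of $E^\vee$ commutes with inverse images. By \ref{local}, we need only show that $(H)$ passes from $E$ to $E^\vee$. For a discrete valuation ring $V$, the connections $(E^\vee)_V$ and $(E_V)^\vee$ are two lattices in $E_K^\vee$. Their reductions therefore have the same Jordan--H\"older factors. We conclude because $\cc$ is invariant under duality.
\end{proof}

\subsection{The six operations}

\begin{vide}\label{open}
On a quasi-projective $U$, consider the complexes whose direct image on a smooth projective compactification is overcoherent. Two compactifications are dominated by a third, so by \ref{stab} the choice does not matter. By \ref{stab} and \ref{dual}, these complexes are preserved by $\DD$ and, for every morphism $f$, by
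\[
f^!,\qquad f_+,\qquad f^+=\DD f^!\DD,\qquad f_!=\DD f_+\DD .
\]
In particular, their de Rham cohomology is a perfect complex of $A$-modules.

Let $\mathcal E$ be the $\D_{\mathbb P^1}$-module $\O(*\infty)e^t$. For $X$ projective, let $\mathcal C(X)$ be the category of those $M\in\Dc(\D_{X,A})$ for which $M\boxtimes\mathcal E$ is overcoherent. Restricting to $t=0$ shows that $M$ is then overcoherent. For other varieties, we define $\mathcal C$ by compactification as above. A \emph{constant} family is one of the form $N\otimes_\C A$ with $N$ a holonomic complex.
\end{vide}

\begin{theo}\label{six}
The categories $\mathcal C(X)$ contain the constant families and are preserved by $f^!$, $f^+$, $f_+$, $f_!$, $\DD$ and tensor products. They contain every system of categories of relatively holonomic complexes that has these properties.
\end{theo}

\begin{proof}
Constant families lie in $\mathcal C$ by the classical theory. If $M$ belongs to a system as in the statement, then so do the localizations of the inverse images of $M\boxtimes\mathcal E$. Hence $M\in\mathcal C$. Stability under the first five functors follows from \ref{stab} and \ref{dual}, since $\DD\mathcal E$ is the pullback of $\mathcal E$ by $t\mapsto-t$.

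It remains to show that $M_1\boxtimes_AM_2\boxtimes\mathcal E$ is overcoherent for $M_1,M_2\in\mathcal C$ on projective varieties. We first treat connections on an open curve. Call such a connection $E$ over $A$ \emph{steady} if the following holds: for every finite cover $\gamma$ and every rational function $\varphi$ on that cover, $\gamma^*E\otimes e^\varphi$ has a coherent direct image on the completed curve. Steady connections form a Serre subcategory.

\smallskip
$1^\circ)$ \emph{Let $F$ be steady and torsion-free over $B=A/\p$, with $\p$ not maximal. At each point at infinity, the exponential factors of $F_K$ have complex coefficients. They coincide, with multiplicities, with those of $F_V\otimes\kappa$, for every discrete valuation ring $V$ dominating $B$.}

Let $x$ be a local coordinate, let $\varphi_i$ be the exponential factors, and write $\deg$ for the pole order. For a polar Puiseux polynomial $\varphi$ with complex coefficients, put $\iota(\varphi)=\sum_i\deg(\varphi_i-\varphi)$. By \ref{spec} and steadiness, $\iota$ is the same for $F_K$ and for $F_V\otimes\kappa$. For small rational $\epsilon>0$ we have
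\[
\iota(\varphi+x^{-\epsilon})-\iota(\varphi)=\epsilon\cdot\#\{i:\varphi_i=\varphi\}.
\]
So each $\varphi$ has the same multiplicity in both connections. A Zariski dense formal arc in a resolution of $\Spec B$ gives a $V$ with $\kappa=\C$. Hence these multiplicities add up to the rank, which proves the claim.

\smallskip
$2^\circ)$ \emph{If $E_1$ and $E_2$ are steady, then $E_1\Lot E_2$ has a coherent direct image.}

By \ref{fibre}, the cohomology modules of $(E_1\Lot E_2)\Lot k(\p)$ are extensions of connections $F_{1,K}\otimes F_{2,K}$, with $F_1,F_2$ steady and torsion-free over $A/\p$. By $1^\circ)$, the torsion-free quotient of $F_1\otimes F_2$ satisfies $(H)$; the case $\p=\m$ is trivial. We conclude by \ref{local}, and by \ref{fibre} applied to the connections with coherent direct image.

\smallskip
$3^\circ)$ By \ref{spread}, we may suppose that $M_1$ and $M_2$ are defined over a parameter ring and lie in $\mathcal C$ at every closed point $s$. We check \ref{main}.3 at $s$.

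Up to a shift, the inverse image of $M_1\boxtimes M_2\boxtimes\mathcal E$ on a curve is $P_1\Lot P_2$, where $P_1$ is an inverse image of $M_1$ and $P_2$ one of $M_2\boxtimes\mathcal E$. Both are overcoherent, so $P_1\Lot P_2$ has finitely generated fibres. Outside a finite set $T$, the cohomology modules of $P_1$ and $P_2$ are connections. They are steady because $e^\varphi\otimes e^\psi=e^{\varphi+\psi}$. By $2^\circ)$, $(P_1\Lot P_2)(*T)$ is coherent. The localization triangle finishes the proof.
\end{proof}

\begin{theo}\label{bfun}
Let $X$ be projective and let $M$ be a module in $\mathcal C(X)$. Let $g$ be a function and $m$ a section of $M$ on an affine open set $X_0$. There is a \emph{monic} $b\in A[\lambda]$ such that
\[
b(\lambda)\,mg^\lambda\in\D_{X_0,A}[\lambda]\,mg^{\lambda+1}.
\]
\end{theo}

\begin{proof}
We may suppose $X$ connected and $g$ nonconstant. Filter $Q=\D[\lambda]mg^\lambda/\D[\lambda]mg^{\lambda+1}$ as in \ref{rh}, with quotients torsion-free over domains $A[\lambda]/\q$. It suffices to show that the image $\alpha$ of $\lambda$ in each of these domains is integral over $B=A/\p$, where $\p=\q\cap A$.

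\smallskip
$1^\circ)$ \emph{Reduction to a curve.} By \ref{conncurve}, the family $g^\lambda$ lies in $\mathcal C$ at every point. So by \ref{spread} and \ref{six}, $P=M(*g)[\lambda]g^\lambda$ is coherent over $A[\lambda]_\q$. By the Artin--Rees lemma, a subquotient of $P_\q$ killed by $\q$ is a subquotient of some $P_\q/\q^kP_\q$. It follows that $P\otimes k(\q)=N(*g)g^\alpha$, where $N=M\otimes k(\p)$, has a constituent supported in $g=0$. Hence its unipotent nearby cycles $\psi$ are nonzero.

Blow up outside $X_0$ so that $g$ is a morphism to $\mathbb P^1$, and replace $N$ by its direct image from $X_0$. Let $H$ be a general complex hypersurface of large degree. By generic base change on the incidence variety, nearby cycles commute with restriction to $H$, hence with localization along $H$. By the index formula, $\psi(*H)$ has nonzero de Rham Euler characteristic. Nearby cycles also commute with projective direct images.

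So there is a steady torsion-free connection $F$ over $B$ on an open subset of $\mathbb P^1$, coming from the cohomology of $g_+N(*H)$, such that $F_Kx^\alpha$ has nonzero unipotent nearby cycles at $x=0$. If $B$ is a field, this already shows that $\alpha$ is algebraic over it.

\smallskip
$2^\circ)$ \emph{The case of a curve.} Let $V$ be a discrete valuation ring dominating $B$, with uniformizer $\pi$, and let $L$ be a lattice of $F_V$ near $0$. Put $\mathcal N=\D[\lambda]Lx^\lambda$, and let $t$ be the shift $\lambda\mapsto\lambda+1$. Under Kashiwara's equivalence, $\mathcal N/t\mathcal N$ corresponds to a finitely generated $V[\lambda]$-module $G$. The dimension of $G_K$ is the rank $\rho$ of the formal regular part of $F_K$. Modulo $\mathbb Z$, $\alpha$ is an eigenvalue of $\lambda$ on $G_K$.

By step $1^\circ)$ of \ref{six}, the regular part of $F_V\otimes\kappa$ also has rank $\rho$. The kernel of $\mathcal N\otimes\kappa\to(F_V\otimes\kappa)[\lambda]x^\lambda$ is supported at $0$. It is torsion over $\kappa[\lambda]$, by \ref{spec} applied over $V[\lambda]_{(\pi)}$. So it has finite length, and $t$ has index zero on it. Therefore
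\[
\dim G/\pi G-\dim G[\pi]=\rho .
\]
The torsion-free quotient $G'$ of $G$ thus has rank $\rho$, and $\dim G'/\pi G'=\rho$. Such a $V$-module is free, so $\alpha$ is integral over $V$. This holds for every $V$, so $\alpha$ is integral over $B$.
\end{proof}

\begin{rema}
\begin{enumerate}
\item Curves cannot be replaced by points in \ref{main}. The family $e^{(y-sx)/x^3}$ on $\mathbb P^2$ becomes constant after a linear change of coordinates, so it is coherent. Its fibres at points are finitely generated. But its restriction to $y=0$ is $e^{-s/x^2}$, whose irregularity jumps.
\item The inclusion of $\mathcal C$ in the overcoherent families is strict. At $s=0$, the families $e^{(1+s)/x}$ and $e^{-1/x}$ are overcoherent and their tensor product is not.
\item Overcoherence alone does not give \ref{bfun}. The connection defined by $x\theta^2-s\theta-1$, with $\theta=x\partial_x$, has irregularity $1$ at $x=0$ for every $s$ and is regular at infinity. It is therefore stable, but its formal exponent at $0$ is $-1/s$. For the same reason, \ref{main} does not give coherence over an analytic neighbourhood of $s$. We have not treated analytic families on non-algebraic manifolds; projectivity was used in \ref{val} and \ref{local}.
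\end{enumerate}
\end{rema}

\end{document}
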